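\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf{1}}
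\newcommand{\pair}[1]{\langle #1\rangle}

\title{Sharp bounds for approximation by local polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renormalisation group method of Brydges and Slade uses an operator $\loc$ to approximate a functional of boson and fermion lattice fields by a local polynomial. It relies on an inequality which states that the error contracts under change of scale. We determine the best constant in this inequality, up to bounded factors, jointly in the ratio of the scales, the diameter of the support and the size of the field. The ratio need not be large, and norms of low regularity are included. We also prove that no space of the same dimension approximates at a better rate than the local polynomials.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

In the renormalisation group method of Brydges and Slade \cite{BS1,BS2}, a functional $F$ of the fields is split into a local polynomial $\loc_YF$ and a remainder. The method requires the remainder to be small when it is measured at the next scale. This is provided by the main estimate of \cite{BS2}, its Proposition~1.12: for $F_1,F_2$ supported on a polymer $X$,
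\begin{equation}
\label{e:main}
\|F_1(1-\loc_Y)F_2\|_{T'_\phi}
\le K\sup_{0\le t\le1}\big(\|F_1F_2\|_{T_{t\phi}}+\|F_1\|_{T_{t\phi}}\|F_2\|_{T_0}\big),
\end{equation}
with
\begin{equation}
\label{e:BS}
K=\bar C\,\big(L^{-d_+'}+L^{-(A+1)\lambda}\big)(1+\|\phi\|_{\Phi'})^{A+1+d_+/\lambda}.
\end{equation}
Here $\loc$ retains the monomials of dimension at most $d_+$, the next dimension to occur is $d_+'$, the smallest dimension of a field is $\lambda$, and $A$ is a positive integer less than the number of field derivatives in the norm. The ratio $L$ of the scales must be large, the norm must control at least $d_+'-\lambda$ spatial derivatives, and $\bar C$ is an unspecified function of the diameter $D$ of $X$, measured in blocks.

In this paper, we find the order of magnitude of the best constant in \eqref{e:main}, without these restrictions on $L$ and on the number of spatial derivatives. One consequence is that \eqref{e:BS} can be replaced by
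\begin{equation}
\label{e:new}
K=C\,L^{-d_+'}\,D^{d_+'-\lambda}\,(1+\|\phi\|_{\Phi'})^{d_+'/\lambda_b}
\end{equation}
whenever the norm is regular enough for the rate $L^{-d_+'}$ to be possible. Here $\lambda_b\ge\lambda$ is the smallest dimension of a boson field, and all three exponents are optimal. At the same rate, the field exponent in \eqref{e:BS} is at least $(d_++d_+')/\lambda$; for the $4$-dimensional $|\varphi|^4$ model it drops from $9$ to $5$.

Estimates of the type \eqref{e:main} have since been used for gradient models \cite[Chapter~8]{ABKM} and for short- and long-range $|\varphi|^4$ models \cite[Section~3.4]{Park}. For hierarchical models, where $\loc$ is a Taylor polynomial in a single field variable and the geometry of $X$ plays no role, the smaller field exponent appears in \cite[Chapter~7]{BBS}. We are not aware of earlier matching lower bounds. From \cite{BS2} we take the binomial basis, the triangular system for $\loc$, the use of cutoffs, and the observation that the remainders lie in an ideal. We also use the tensor product structure of the test function norm, which is emphasised in \cite{ABKM}. The improvement comes from expanding a test function one argument at a time, in a norm whose length scale is the diameter of $X$, with the size of the field absorbed into the weights.

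The remainder of Section~\ref{sec:intro} gives the definitions and theorems, and derives their corollaries. The theorems are proved in Section~\ref{sec:loc}, subject to four lemmas on lattice polynomials and test functions, whose proofs occupy Section~\ref{sec:poly}.

\subsection{Fields and semi-norms}

Let $\Lambda=\Z^d/\ell\Z^d$. There are finitely many field components $\varphi_i$, $i\in I$, each bosonic or fermionic. A complex boson counts as two conjugate components, with derivatives $\partial/\partial\phi$ and $\partial/\partial\bar\phi$. We fix integers $p_\Ncal\ge1$ and $q\ge1$; the latter is called $p_\Phi$ in \cite{BS2}. Let $\Ncal$ be the Grassmann algebra generated by the fermion field $\psi$ over the $C^{p_\Ncal}$ functions of the boson field $\phi$. The elements which depend only on the fields in $X\subset\Lambda$ form the subalgebra $\Ncal(X)$.

Let $p(z)$ denote the length of a sequence $z$ in $\Lambda\times I$, and write $F\in\Ncal$ as $\sum_yF_y\psi^y/p(y)!$ with antisymmetric coefficients. If $y$ is the subsequence of fermion entries of $z$, then $F_z$ denotes the derivative of $F_y$ with respect to the boson entries of $z$. A \emph{test function} is a function $z\mapsto g_z\in\C$ which vanishes when $z$ has more than $p_\Ncal$ boson entries. We regard a boson field as a test function of one argument, and set
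\[
\pair{F,g}_\phi=\sum_z\frac1{p(z)!}F_z(\phi)g_z .
\]

Let $\nabla^ef(x)=f(x+e)-f(x)$. For $\alpha\in\N_0^d$, let $\nabla^\alpha$ be the corresponding product of forward differences, of order $|\alpha|=|\alpha|_1$. Given a length $r>0$ and weights $\h=(\h_i)$, equal on conjugate components, let
\begin{equation}
\|g\|_{\Phi(\h,r)}=\sup_z\sup_{|\alpha_1|,|\alpha_2|,\ldots\le q}
\Big|\Big(\prod_k\h_{i_k}^{-1}r^{|\alpha_k|}\nabla^{\alpha_k}_{x_k}\Big)g_z\Big|,
\qquad
\|F\|_{T_\phi(\h,r)}=\sup_{\|g\|_{\Phi(\h,r)}\le1}|\pair{F,g}_\phi|,
\end{equation}
where $z_k=(x_k,i_k)$. This is the semi-norm of \cite{BS1}. There, sequences are ordered by species and backward differences are allowed. Neither convention affects the semi-norm, since $g$ may be symmetrised and a backward difference is, up to sign, a translated forward difference. The semi-norm increases with $\h$, decreases with $r$, and has the product property $\|FG\|_{T_\phi}\le\|F\|_{T_\phi}\|G\|_{T_\phi}$ \cite[Proposition~3.7]{BS1}.

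A \emph{product} test function has the form $g=g_1\otimes\cdots\otimes g_p$, where each $g_k$ is a function on $\Lambda$ assigned to a single component. Its norm is the product of the norms of its factors. If each $\xi_k$ is a linear form in a single component, then
\begin{equation}
\label{e:perm}
\pair{\xi_1\cdots\xi_p,g}_0=\frac1{p!}\sum_{\sigma}\pm\prod_k\pair{\xi_k,g_{\sigma k}}_0,
\end{equation}
where the sign is that of the permutation induced by $\sigma$ on the fermion factors. Also, for any $g$ with $p$ arguments, the chain rule gives
\begin{equation}
\label{e:chain}
\frac{d^l}{dt^l}\pair{F,g}_{t\phi}=\frac{(p+l)!}{p!}\pair{F,g\otimes\phi^{\otimes l}}_{t\phi},
\end{equation}
as long as the right-hand side has at most $p_\Ncal$ boson arguments.

\subsection{Local monomials and the operator $\loc$}

Each component has a dimension $[\varphi_i]\in(0,\infty)$. A \emph{monomial} is a product
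\begin{equation}
\label{e:M}
M=\prod_{k=1}^p\nabla^{\alpha_k}\varphi_{i_k},
\end{equation}
with its factors in a fixed order and no fermion factor repeated. The empty product $1$ is included. We call $p$ the degree of $M$, and write $|M|=\sum_k|\alpha_k|$ and $[M]=|M|+\sum_k[\varphi_{i_k}]$. Given $d_+\ge0$, let $\Mcal_+=\{M:[M]\le d_+\}$ and $d_+'=\min\{[M]:M\notin\Mcal_+\}$. We denote by $n$, $n_b$ and $s$ the maxima over $\Mcal_+$ of the degree, the number of boson factors and $|M|$, respectively. We assume $p_\Ncal\ge n_b$, which is needed to define $\loc$.

In \cite{BS2}, each $M\in\Mcal_+$ is replaced by a symmetrised version $\hat P_M$. We allow any choice of the form
\begin{equation}
\label{e:Phat}
\hat P_{M,y}=\sum_{\beta:\,0\le\beta_k\le\alpha_k}a_{M,\beta}\prod_k\nabla^{\alpha_k}\varphi_{i_k}(y-\beta_k),
\qquad\sum_\beta a_{M,\beta}=1 .
\end{equation}
Since $-\nabla^{-e}f(y)=\nabla^ef(y-e)$, this covers both choices made in \cite[(1.19), Example~1.3]{BS2}. Let $\Vcal(Y)$ be the span of the polynomials $\hat P_M(Y)=\sum_{y\in Y}\hat P_{M,y}$, $M\in\Mcal_+$.

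Let $\varnothing\ne Y\subset X\subset\Lambda$. Let $Q$ be a cube of side $\rho<\ell$ which contains all points within distance $s$ of $X$. We identify $Q$ with $\{0,\dots,\rho-1\}^d$, and measure distances and diameters in the supremum norm in these coordinates. Let $\Pi$ be the span of the product test functions $\bigotimes_kx^{\alpha_k}$ on $Q$, assigned to components $i_k$ with $\sum_k([\varphi_{i_k}]+|\alpha_k|)\le d_+$. For $F\in\Ncal(Q)$, following \cite[Definition~1.6]{BS2}, $\loc_YF$ is the unique element of $\Vcal(Y)$ with
\begin{equation}
\label{e:locdef}
\pair{\loc_YF,g}_0=\pair{F,g}_0\qquad(g\in\Pi).
\end{equation}
Existence and uniqueness are recovered in Lemma~\ref{lem:B}.

\subsection{The best constant}

We write $\Phi,T_\phi$ for the norms with parameters $(\h,R)$, and $\Phi',T'_\phi$ for those with parameters $(\h',R')$. Our standing assumption is
\begin{equation}
\label{e:standing}
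1\le R\le R'\le\ell,\qquad R\le\rho\le\ell-R,\qquad \h_i'\le\h_i\quad(i\in I).
\end{equation}
We set $L=R'/R$ and $D=\rho/R$. A \emph{polymer} is a union of blocks in a paving of $\Lambda$ by blocks of side $R$; the sets $X,Y$ need not be polymers unless we say so. The hypotheses of \cite[Proposition~1.12]{BS2} imply \eqref{e:standing}, with $R=L^j$ and $\rho=\diam X+2s+1$.

Throughout, the positive constants $C,c$, and those implicit in $\asymp$, depend only on $d$, $d_+$, $q$, $p_\Ncal$, the components and their dimensions, the coefficients in \eqref{e:Phat}, and the quantities $\kappa,c_0,\Fcal$ when these appear.

For $u\ge0$, let $K$ be the smallest constant such that \eqref{e:main} holds for all $F_1,F_2\in\Ncal(X)$ and all $\phi$ with $\|\phi\|_{\Phi'}\le u$. Let $K_1\le K$ be the smallest constant when $F_1=1$. The answer is expressed in terms of
\begin{equation}
v_i=\begin{cases}(1+u)\h_i'/\h_i&(i\text{ bosonic})\\ \h_i'/\h_i&(i\text{ fermionic}),\end{cases}
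\qquad w=\frac\rho{R'}=\frac DL,
\qquad \eta=\frac{|\partial Y|}{|Y|}+\frac1{R'},
\end{equation}
where $\partial Y$ is the set of edges with exactly one endpoint in $Y$. We speak of the \emph{near regime} if $w\le\frac12$ and $v_i\le1$ for all $i$, and otherwise of the \emph{far regime}. A monomial \eqref{e:M} is \emph{rough} if $|\alpha_k|>q$ for some $k$.

\begin{defn}
For $M$ as in \eqref{e:M}, let $v^M=\prod_kv_{i_k}$, and
\[
\gamma(M)=\prod_k(v_{i_k}\wedge1)(w\wedge1)^{|\alpha_k|\wedge q},
\qquad
\omega(M)=\begin{cases}v^Mw^{|M|}&(M\text{ not rough})\\ v^Mw^q\rho^{|M|-q}\eta&(M\text{ rough}).\end{cases}
\]
Let $\Ical$ consist of the monomials which have $[M]>d_+$ or have at least $p_\Ncal$ boson factors. In the near regime let $\Scal$ consist of the monomials in $\Mcal_+$ which are not rough, and in the far regime let $\Scal=\{1\}$. With $\max\varnothing=0$, we define
\begin{equation}
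\Gamma=\max_{M\in\Ical}\gamma(M),\qquad\Omega=\max_{M\in\Mcal_+\setminus\Scal}\omega(M).
\end{equation}
\end{defn}

The first maximum is attained on a finite set $\Ical_0\subset\Ical$ which does not depend on $v$ or $w$. Indeed, deletion of a factor does not decrease $\gamma$, so we may assume that $M$ has degree at most $n+1$ and at most $p_\Ncal$ boson factors. We may then replace the multi-indices of order greater than $d_++q$ by distinct ones of order in $(d_++q,\,d_++q+n+1]$, along any one axis.

In the usual applications, $q>s$, $p_\Ncal>n_b$, and the regime is near for small fields. Then $\Omega=0$, and $\Gamma$ is the largest weight of an irrelevant monomial.

\begin{theorem}
\label{thm:upper}
Under \eqref{e:standing}, $K\le C(\Gamma+\Omega)$ for all $u\ge0$.
\end{theorem}

The next theorem shows that this is sharp in all parameters at once. Its case (b) includes all purely bosonic and all supersymmetric theories.

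\begin{theorem}
\label{thm:lower}
Let $\kappa\in(0,1]$, let $\rho$ exceed a sufficiently large constant, and let $\diam Y\le R'/\kappa$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ contains a cube of side at least $\kappa\rho$; and, if $q<s$, then $Y$ is a polymer and $R>2s$;
\item[(b)] $X$ is connected, $\diam X\ge\kappa\rho$, $q\ge s$, and each fermion component has the same dimension and the same ratio $\h_i'/\h_i$ as some boson component.
\end{enumerate}
Then, for all $u>0$, and also for $u=0$ if $p_\Ncal>n_b$,
\begin{equation}
K\asymp K_1\asymp\Gamma+\Omega .
\end{equation}
\end{theorem}

The condition on $\diam Y$ is automatic when $D\le L/\kappa$. For larger $Y$ we obtain a less explicit formula, in Remark~\ref{rk:bigY}. The two theorems are proved in Sections~\ref{sec:upper}--\ref{sec:lower}. We now deduce \eqref{e:new}, with $\lambda_b=\infty$ if there are no bosons.

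\begin{cor}
\label{cor:exp}
(i) Suppose that $\h_i'/\h_i\le c_0L^{-[\varphi_i]}$ for all $i$, $q\ge d_+'-\lambda$, and $p_\Ncal>n_b$. Then, for every $L\ge1$,
\begin{equation}
\label{e:exp}
K\le C\,L^{-d_+'}D^{d_+'-\lambda}(1+u)^{d_+'/\lambda_b}.
\end{equation}
(ii) Let $\h_i'/\h_i=L^{-[\varphi_i]}$. If $K_1\le CL^{-a_1}D^{a_2}(1+u)^{a_3}$ for all tori, scales, polymers and $u$, then $a_1\le d_+'$, $a_2\ge a_1-\lambda$ and $a_3\ge a_1/\lambda_b$. Moreover, $a_1=d_+'$ is possible only if $q\ge d_+'-\lambda$ and $p_\Ncal>n_b$.
\end{cor}

\begin{proof}
(i) Let $t=(1+u)^{1/\lambda_b}/L$ and $m=Dt$. Then $v_i\le c_0t^{[\varphi_i]}$ and $t,w\le m$, and the right-hand side of \eqref{e:exp} is $Ct^\lambda m^{d_+'-\lambda}$. If $M\in\Ical_0$, then $[M]\ge d_+'$ because $p_\Ncal>n_b$, and hence
\[
\theta(M):=\sum_k\big([\varphi_{i_k}]+(|\alpha_k|\wedge q)\big)\ge\min\{[M],\lambda+q\}\ge d_+' .
\]
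Therefore $\gamma(M)\le C(t\wedge1)^\lambda(m\wedge1)^{\theta(M)-\lambda}\le Ct^\lambda m^{d_+'-\lambda}$. No element of $\Mcal_+$ is rough, so $\Omega=0$ in the near regime. In the far regime $m\ge c$, and $\omega(M)\le Ct^\lambda m^{[M]-\lambda}\le Ct^\lambda m^{d_+'-\lambda}$ for $M\in\Mcal_+\setminus\{1\}$.

(ii) We apply Theorem~\ref{thm:lower}(a) with $R$ large and $Y$ a block, and let $L\to\infty$. For $X=Y$ and $u=1$, we have $\Gamma\ge L^{-\theta(M)}$ for all $M\in\Ical$. This gives $a_1\le d_+'$ and $a_1\le\lambda+q$, and also $a_1\le d_+$ if $p_\Ncal=n_b$. For $X=Y$ and $1+u=L^{\lambda_b}$, we have $\Gamma=1$, so $a_3\ge a_1/\lambda_b$. (Without bosons, $K_1$ does not depend on $u$, so $a_3\ge0$.) For $X$ a cube of side $R'$ and $u=1$, we have $D\asymp L$ and $\Gamma\ge L^{-\lambda}$, so $a_2\ge a_1-\lambda$.
\end{proof}

We can also determine the norm of $\loc$ at a single scale. The scale-independent bound of \cite[Proposition~1.11]{BS2} is stated with no condition on $q$, although its proof uses $q\ge s$. The next corollary shows that the exact condition is $q\ge s-1$.

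\begin{cor}
If $Y$ is a polymer and $F\in\Ncal(X)$, then
\begin{equation}
\|\loc_YF\|_{T_0}\le C\,D^sR^{\max\{s-q-1,0\}}\|F\|_{T_0}.
\end{equation}
This is attained, up to a constant, when $X$ is a cube of side at least $\kappa\rho$, $Y$ is a block, $R$ is large and $p_\Ncal>n_b$.
\end{cor}

\begin{proof}
Take $R'=R$, $\h'=\h$ and $u=0$. Then $v_i=1$, $w=D$ and $\eta\asymp1/R$, so $\Gamma+\Omega\asymp D^sR^{\max\{s-q-1,0\}}$. The operator $1-\loc_Y$ has norm $2K_1$, and $\loc_Y$ has norm at least $1$. Now apply Theorems~\ref{thm:upper}--\ref{thm:lower}.
\end{proof}

\subsection{Optimality of local polynomials}

The next theorem limits every method of approximation, linear or not, which takes its values in a space of given dimension. It is proved in Section~\ref{sec:lower}.

\begin{theorem}
\label{thm:width}
Let $\Fcal$ be a finite set of monomials, each with at most $p_\Ncal$ boson factors. Suppose that $X$ contains a cube of side at least $\kappa\rho$, that $\rho$ exceeds a sufficiently large constant, and that $u=0$. For every subspace $W\subset\Ncal$ with $\dim W<|\Fcal|$,
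\begin{equation}
e(W):=\sup_{F\in\Ncal(X):\,\|F\|_{T_0}\le1}\ \inf_{V\in W}\|F-V\|_{T_0'}\ge c\min_{M\in\Fcal}\gamma(M).
\end{equation}
\end{theorem}

\begin{cor}
Let $0=d_0<d_1\le d_2\le\cdots$ be the dimensions of all monomials, with multiplicity. Fix $k\ge1$, and let $q$, $p_\Ncal$ and $R$ be sufficiently large. If $X$ is a block, $\ell\ge3R$, and $\h_i'/\h_i=L^{-[\varphi_i]}$, then, with constants depending on $k$,
\begin{equation}
\inf_{\dim W\le k}e(W)\asymp L^{-d_k}.
\end{equation}
In particular, no space of dimension $|\Mcal_+|$ improves on the rate $L^{-d_+'}$ of $\loc$, and no smaller space attains it.
\end{cor}

\begin{proof}
For the lower bound, let $\Fcal$ consist of the first $k+1$ monomials, and use $\gamma(M)\ge L^{-[M]}$. For the upper bound, choose $d_+$ slightly less than $d_k$. Then $d_+'=d_k$ and $\dim\Vcal(X)\le k$, and Corollary~\ref{cor:exp}(i) applies.
\end{proof}

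\subsection{Examples}

\begin{example}
For the $|\varphi|^4$ model and the supersymmetric representation of weakly self-avoiding walk in $d=4$, all fields have dimension $1$, $d_+=4$ and $s=3$. Let $\h_i'/\h_i=1/L$, $p_\Ncal\ge5$ and $q\ge4$, and put $v=(1+u)/L$. In the near regime, $\Gamma=v\max\{v,w\}^4$ and $\Omega=0$. In the far regime, $\Gamma+\Omega\asymp v\max\{v,w\}^3$. Thus, for large $R$, every connected polymer $X$ with $\rho\asymp\diam X$, and every $Y\subset X$ with $\diam Y\le R'$,
\begin{equation}
K\asymp\frac{1+u}{L}\Big(\frac{D+u}{L}\Big)^3\min\Big\{1,\frac{D+u}{L}\Big\}.
\end{equation}
In comparison, \eqref{e:BS} with $A=4$ gives $\bar C(D)L^{-5}(1+u)^9$. For a single block $X=Y$ and $u=0$, the order of $K$ is $L^{-5}$, $L^{-4}$, $L^{-3}$ and $RL^{-2}$, for $q\ge4$, $q=3$, $q=2$ and $q=1$ respectively.
\end{example}

\begin{example}
In the presence of observables, the operator $\mathrm{Loc}_Y$ of \cite[Definition~1.17]{BS2} acts in each of four sectors as $\loc_{Y'}$, where $Y'$ is $Y$ or its intersection with one or two marked points. Since Theorem~\ref{thm:upper} allows an arbitrary nonempty set $Y'$, it applies directly in each sector. It can therefore replace \eqref{e:BS} in the proof of \cite[Proposition~1.19]{BS2}.
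\end{example}

\section{Bounds on the operator $\loc$}
\label{sec:loc}

Section~\ref{sec:basis} expresses $\loc$ in a normalised basis. The upper bound is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

For $f:\Lambda\to\C$, we write $|f|_r=\max_{|\beta|\le q}r^{|\beta|}\|\nabla^\beta f\|_\infty$. Let $\Phi''$ be the test function norm with weights $v_i\h_i$ and length $R'$. For $\|\phi\|_{\Phi'}\le u$ and $r\le R'$, the definitions give
\begin{equation}
\label{e:compare}
\|g\|_{\Phi''}\le\|g\|_{\Phi'},\qquad\|\phi\|_{\Phi''}\le1,\qquad\|\phi\|_{\Phi(\h,r)}\le\max_iv_i .
\end{equation}

\subsection{A basis and an ideal}
\label{sec:basis}

The following lemma, proved in Section~\ref{sec:ext}, transfers functions from $\Z^d$ to the torus.

\begin{lemma}
\label{lem:ext}
Let $Q'\subset\Z^d$ be a cube of side $\rho'$, and let $0<r\le\ell-\rho'$. There is a linear map $E=E_{Q',r}$, from functions on $\Z^d$ to $\ell$-periodic functions, such that $Ef=f$ on $Q'$ and
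\[
|Ef|_r\le C\max_{|\beta|\le q}\ \sup_{\operatorname{dist}(x,Q')\le r+2q}r^{|\beta|}|\nabla^\beta f(x)| .
\]
\end{lemma}

For $x\in\Z^d$, let $b_\alpha(x)=\rho^{-|\alpha|}\binom x\alpha$, where $\binom x\alpha$ is the product of the binomial coefficients of the coordinates. Then
\begin{equation}
\label{e:b}
\rho^{|\beta|}\nabla^\beta b_\alpha=\begin{cases}b_{\alpha-\beta}&(\beta\le\alpha)\\0&(\text{otherwise}),\end{cases}
\qquad|b_\alpha(x)|\le C_\alpha(1+|x|/\rho)^{|\alpha|}.
\end{equation}
For $M$ as in \eqref{e:M}, let $N_M$ be the number of distinct orderings of its factors, and let $\h^M=\prod_k\h_{i_k}$. We define
\[
f_M=N_M\h^M\bigotimes_kb_{\alpha_k},\qquad
U_M=\frac{\rho^{|M|}}{\h^M|Y|}\hat P_M(Y),\qquad
B_{M,M'}=\pair{U_M,f_{M'}}_0,
\]
where $b_{\alpha_k}$ is assigned to the component $i_k$, and $M,M'\in\Mcal_+$ in the last two formulas. We pair $f_M$ only with elements of $\Ncal(Q)$, so only its values on $Q$ matter. We write $M\preceq M'$ if $M$ is obtained from $M'$, up to the order of its factors, by removing derivatives.

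\begin{lemma}
\label{lem:B}
The entries of $B$ are bounded, $B_{M,M}=1$, and $B_{M,M'}=0$ unless $M\preceq M'$. For $F\in\Ncal(Q)$, we have $\loc_YF=\sum_{M\in\Mcal_+}\nu_M(F)U_M$, where the coefficients are the unique solution of
\begin{equation}
\label{e:system}
\sum_M\nu_M(F)B_{M,M'}=\pair{F,f_{M'}}_0\qquad(M'\in\Mcal_+).
\end{equation}
They obey $|\nu_M(F)|\le C\|F\|_{T_0}$.
\end{lemma}

\begin{proof}
We compute $B_{M,M'}$ from \eqref{e:perm}, \eqref{e:Phat} and \eqref{e:b}. A permutation $\sigma$ contributes only if $i_k=i'_{\sigma k}$ and $\alpha_k\le\alpha'_{\sigma k}$ for all $k$, and its contribution is bounded. If $M=M'$, these inequalities must be equalities. There are then $p!/N_M$ contributing permutations, each of which fixes the fermion factors, so $B_{M,M}=1$. Thus $B$ is unitriangular when the monomials are ordered by $|M|$, and $B^{-1}$ is bounded.

The products $\bigotimes_kb_{\alpha_k}$ with $\sum_k([\varphi_{i_k}]+|\alpha_k|)\le d_+$ span $\Pi$. If such a product has a repeated fermion factor, it pairs to zero with everything. Otherwise it is a multiple of some $f_M$, up to the order of its arguments. Hence \eqref{e:locdef} is equivalent to \eqref{e:system}. Finally, $|E_{Q,R}b_\alpha|_R\le C$, by \eqref{e:standing}, \eqref{e:b} and Lemma~\ref{lem:ext}. Therefore $|\pair{F,f_M}_0|\le C\|F\|_{T_0}$.
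\end{proof}

Let
\[
\Jcal=\{F\in\Ncal(Q):\pair{F,f_M}_0=0\text{ for all }M\in\Scal\}.
\]

\begin{lemma}
\label{lem:ideal}
The space $\Jcal$ is an ideal in $\Ncal(Q)$. It contains $(1-\loc_Y)F$ for $F\in\Ncal(Q)$, and it contains $U_M$ for $M\in\Mcal_+\setminus\Scal$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $\pair{GF,f_M}_0$ is a linear combination of the products $\pair{G,f_{M'}}_0\pair{F,f_{M''}}_0$ with $M'M''=\pm M$. Since $\Scal$ is closed under deletion of factors, $\Jcal$ is an ideal. The second assertion follows from \eqref{e:locdef}. The third follows from Lemma~\ref{lem:B}, since $M\preceq M'\in\Scal$ implies $M\in\Scal$.
\end{proof}

\subsection{Upper bound: Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

In the near regime, we decompose a function of one variable into its Taylor terms and a remainder. The remainder is labelled by a symbol $*$, and we set $|*|=q$. The next lemma is proved in Section~\ref{sec:ext}.

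\begin{lemma}
\label{lem:taylor}
Let $w\le\frac12$. There are linear operators $\pi_\alpha$ on functions on $\Lambda$, indexed by $*$ and by the $\alpha\in\N_0^d$ with $|\alpha|<q$, such that
\[
\sum_\alpha\pi_\alpha f=f\ \text{ on }Q,\qquad|\pi_\alpha f|_\rho\le Cw^{|\alpha|}|f|_{R'} .
\]
For $\alpha\ne*$, the function $\pi_\alpha f$ is a multiple of $b_\alpha$ on $Q$.
\end{lemma}

Let $T^*_\phi=T_\phi(\h,\rho)$ in the near regime, and $T_\phi^*=T_\phi$ in the far regime. In both cases, $\|F\|_{T_\phi^*}\le\|F\|_{T_\phi}$.

\begin{prop}
\label{prop:J}
For $F\in\Jcal$ and $\|\phi\|_{\Phi'}\le u$,
\[
\|F\|_{T'_\phi}\le C\,\Gamma\sup_{0\le t\le1}\|F\|_{T^*_{t\phi}} .
\]
\end{prop}

\begin{proof}
\emph{Far regime.} Let $\bar v=\max_iv_i$. If $\bar v>1$, then this maximum is attained at a boson component, and a high power of that component shows that $\Gamma=1$. The result then follows from $\|F\|_{T_\phi'}\le\|F\|_{T_\phi}$.

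If $\bar v\le1$, then $w>\frac12$, and the monomials $\nabla^\alpha\varphi_i$ with $|\alpha|$ large show that $\Gamma\ge2^{-q}\bar v$. A test function which vanishes on the empty sequence obeys $\|g\|_\Phi\le\bar v\|g\|_{\Phi'}$, so
\[
\|F\|_{T_\phi'}\le|F_\varnothing(\phi)|+\bar v\|F\|_{T_\phi}.
\]
Since $F_\varnothing(0)=0$, we have $F_\varnothing(\phi)=\int_0^1\pair{F,\phi}_{t\phi}\,dt$. By \eqref{e:compare}, this is at most $\bar v\sup_t\|F\|_{T_{t\phi}}$ in absolute value.

\smallskip\noindent
\emph{Near regime.} Call a sequence \emph{long} if it has more than $n$ entries or has $p_\Ncal$ boson entries. We claim that
\begin{equation}
\label{e:claim}
|\pair{F,g}_{t\phi}|\le C\,\Gamma\,\|F\|_{T^*_{t\phi}}\|g\|_{\Phi''}
\quad\text{if $t=0$, or if $g$ is supported on long sequences.}
\end{equation}
By splitting $g$ into a bounded number of pieces, we may assume that $m=\min\{p(z),n+1\}$ and the components $i_1,\dots,i_m$ of the first $m$ entries are constant on its support. Let $g^\alpha$ be the result of applying $\pi_{\alpha_k}$ in the $k$th argument, for $k=1,\dots,m$. Since $F\in\Ncal(Q)$, we have $\pair{F,g}_{t\phi}=\sum_\alpha\pair{F,g^\alpha}_{t\phi}$, and this sum has a bounded number of terms.

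An operator acting in one argument commutes with differences in the others. We can therefore use Lemma~\ref{lem:taylor} in each of the first $m$ arguments in turn. In any further arguments we use $v_i\le1$ and $\rho\le R'$. This gives
\begin{equation}
\label{e:galpha}
\|g^\alpha\|_{\Phi(\h,\rho)}\le C\Big(\prod_{k=1}^mv_{i_k}w^{|\alpha_k|}\Big)\|g\|_{\Phi''}.
\end{equation}
If a fermionic pair $(i_k,\alpha_k)$ with $\alpha_k\ne*$ occurs twice, then $g^\alpha$ is symmetric on $Q$ in two fermion arguments, and its pairing with $F$ vanishes. Otherwise, we replace the symbols $*$ by distinct multi-indices of order greater than $d_++q$. The pairs $(i_k,\alpha_k)$ then define a monomial $M$, and the product in \eqref{e:galpha} equals $\gamma(M)$.

If $M\in\Ical$, then $\gamma(M)\le\Gamma$, as required. If $M\notin\Ical$, then $M\in\Mcal_+$, no symbol $*$ occurred, $m\le n$, and there are fewer than $p_\Ncal$ boson arguments. The sequences in question are thus not long, so we need only consider $t=0$. Also, $M\in\Scal$, and on $Q$ the function $g^\alpha$ is a multiple of $f_M$, up to the order of its arguments. Hence $\pair{F,g^\alpha}_0=0$. This proves \eqref{e:claim}.

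Now let $\|g\|_{\Phi'}\le1$. By \eqref{e:compare} and \eqref{e:claim}, the part of $g$ supported on long sequences obeys the desired bound. The rest is a sum of a bounded number of pieces, each with a fixed number $p\le n$ of arguments, of which a fixed number $p_b<p_\Ncal$ are bosonic. For such a piece, let $k=\min\{n+1-p,\,p_\Ncal-p_b\}$. By Taylor's formula and \eqref{e:chain},
\[
|\pair{F,g}_\phi|\le C\sum_{l<k}|\pair{F,g\otimes\phi^{\otimes l}}_0|
+C\sup_{0\le t\le1}|\pair{F,g\otimes\phi^{\otimes k}}_{t\phi}| .
\]
All test functions on the right have $\Phi''$ norm at most $1$, by \eqref{e:compare}, and the last is supported on long sequences. Thus \eqref{e:claim} applies to every term.
\end{proof}

\begin{lemma}
\label{lem:U}
For $M\in\Mcal_+$ and $\|\phi\|_{\Phi'}\le u$, we have $\|U_M\|_{T_\phi'}\le C\omega(M)$.
\end{lemma}

\begin{proof}
Each difference beyond the first $q$ costs at most a factor $2$, so
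\begin{equation}
\label{e:linear}
\|\h_i^{-1}\nabla^\alpha\varphi_i(x)\|_{T_\phi'}\le Cv_i(R')^{-(|\alpha|\wedge q)}.
\end{equation}
With the product property, this proves the lemma if $M$ is not rough. If $M$ is rough and has at least two differentiated factors, it gives the bound $Cv^M\rho^{|M|}(R')^{-q-1}\le C\omega(M)$.

In the remaining case, each term in \eqref{e:Phat} is a multiple of $P_y\nabla^e\zeta_y$. Here $P_y$ is a product of undifferentiated fields, and $\zeta_y=\nabla^{\alpha}\varphi_i(y-\beta)$ with $|\alpha|\ge q$. Summation by parts gives
\[
\sum_{y\in Y}P_y\nabla^e\zeta_y=\sum_{y\in\Lambda}(\nabla^{-e}\one_Y)(y)\,P_{y-e}\zeta_y+\sum_{y\in Y}(P_{y-e}-P_y)\zeta_y .
\]
The first sum has at most $|\partial Y|$ nonzero terms. In the second, $P_{y-e}-P_y$ telescopes into products with one differentiated factor. By \eqref{e:linear}, the $T'_\phi$ semi-norm is at most $C\h^Mv^M(R')^{-q}(|\partial Y|+|Y|/R')$, which is the required bound.
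\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\nu_M=\nu_M(F_2)$ and $F=F_1(F_2-\sum_{M\in\Scal}\nu_MU_M)$. Then
\begin{equation}
\label{e:split}
F_1(1-\loc_Y)F_2=F-\sum_{M\in\Mcal_+\setminus\Scal}\nu_MF_1U_M,
\end{equation}
and $F\in\Jcal$ by Lemma~\ref{lem:ideal}. By Lemmas~\ref{lem:B} and \ref{lem:U}, the $T_\phi'$ semi-norm of the sum in \eqref{e:split} is at most $C\Omega\|F_1\|_{T_\phi}\|F_2\|_{T_0}$.

For $M\in\Scal$ and $0\le t\le1$, we have $\|U_M\|_{T^*_{t\phi}}\le C$. In the far regime this holds because $U_1=1$. In the near regime, each factor $\h_i^{-1}\rho^{|\alpha|}\nabla^\alpha\varphi_i(x)$ has $|\alpha|\le q$, so its semi-norm is at most $1+\|\phi\|_{\Phi(\h,\rho)}\le2$. Therefore
\[
\|F\|_{T^*_{t\phi}}\le\|F_1F_2\|_{T_{t\phi}}+C\|F_1\|_{T_{t\phi}}\|F_2\|_{T_0},
\]
and Proposition~\ref{prop:J} completes the proof.
\end{proof}

\subsection{Lower bounds: Proof of Theorems~\ref{thm:lower} and \ref{thm:width}}
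\label{sec:lower}

Given a nonempty set $J\subset\{1,\dots,d\}$, a \emph{$J$-monomial} is a monomial whose derivatives are all in directions belonging to $J$. A \emph{$J$-test function} is a product test function whose factors depend only on the coordinates in $J$. For $H\in\Ncal$, let
\[
|H|_J=\sup\{|\pair{H,g}_0|:g\text{ a $J$-test function},\ \|g\|_{\Phi''}\le1\},
\qquad
\|H\|_u=\sup_{\|\phi\|_{\Phi'}\le u}\|H\|_{T'_\phi}.
\]
The next two lemmas are proved in Sections~\ref{sec:dual}--\ref{sec:polar}. The first supplies functionals which imitate the monomials but are spread over the whole of $X$.

\begin{lemma}
\label{lem:dual}
Let $\Fcal$ be a finite set of $J$-monomials, each with at most $p_\Ncal$ boson factors. Suppose that the projection of $X$ to the coordinates in $J$ contains a cube of side at least $\kappa\rho$, and that $\rho$ is sufficiently large. For $M\in\Fcal$ as in \eqref{e:M}, there are a $J$-test function $\hat f_M$ and a product $G_M=\xi_1\cdots\xi_p$ of linear forms
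\[
\xi_k=\h_{i_k}^{-1}\sum_{x\in X}\mu_{\alpha_k}(x)\varphi_{i_k}(x),\qquad\|\mu_{\alpha_k}\|_1\le C,
\]
such that, for $M,M'\in\Fcal$,
\begin{equation}
\label{e:dual}
\pair{G_M,f_{M'}}_0=\pair{G_M,\hat f_{M'}}_0=\delta_{M,M'},\qquad\|\hat f_M\|_{\Phi''}\le C/\gamma(M).
\end{equation}
In particular, $\|G_M\|_{T_\phi}\le C(1+\|\phi\|_\Phi)^p$.
\end{lemma}

\begin{lemma}
\label{lem:polar}
If $H\in\Ncal$ is a polynomial of degree at most $n+1$, then $|H|_J\le C\|H\|_u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We use the standard dimension argument for widths (see \cite{Pinkus}), with $J=\{1,\dots,d\}$. Since $\dim W<|\Fcal|$, there is a combination $g=\sum_{M\in\Fcal}a_M\hat f_M$, with $\max_M|a_M|=1$, such that $\pair{V,g}_0=0$ for all $V\in W$. Choose $M_0$ with $|a_{M_0}|=1$. For $u=0$ we have $\Phi''=\Phi'$, so every $V\in W$ obeys
\[
1=|\pair{G_{M_0}-V,g}_0|\le C\|G_{M_0}-V\|_{T_0'}\big/\min_{M\in\Fcal}\gamma(M).
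\]
Since $\|G_{M_0}\|_{T_0}\le C$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Theorem~\ref{thm:upper}, it suffices to prove that $\Gamma+\Omega\le CK_1$. The definition of $K_1$ gives
\begin{equation}
\label{e:K1}
\|F-\loc_YF\|_{T_\phi'}\le2K_1\sup_{0\le t\le1}\|F\|_{T_{t\phi}}
\qquad(F\in\Ncal(X),\ \|\phi\|_{\Phi'}\le u).
\end{equation}

In case (a), let $J=\{1,\dots,d\}$. In case (b), let $J$ consist of one direction in which the projection of $X$ is an interval of length at least $\kappa\rho$. In that case, we can replace each fermion component of a monomial by its boson partner, and turn each derivative into the direction $J$. This preserves the dimension, and decreases neither $\gamma$ nor $\omega$. In both cases, therefore, $\Gamma$ and $\Omega$ are maxima over $J$-monomials, in $\Ical_0$ and $\Mcal_+\setminus\Scal$ respectively. We apply Lemma~\ref{lem:dual} to the $J$-monomials in $\Ical_0\cup\Mcal_+$.

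If $M$ is not a $J$-monomial, then $|U_M|_J=0$, and $B_{M,M'}=0$ for every $J$-monomial $M'$. Hence the equations \eqref{e:system} indexed by $J$-monomials determine the coefficients $\nu_M(F)$ of the $J$-monomials, and these coefficients determine $|\loc_YF|_J$.

\smallskip\noindent
(i) \emph{Proof that $\Gamma\le CK_1$.}
We may assume that $\max_iv_i\le2$. Otherwise we decrease $u$ until $\max_iv_i=2$; this leaves $u\ge1$ and $\Gamma=1$, and does not increase $K_1$. By \eqref{e:compare}, we then have $\|\phi\|_\Phi\le2$ whenever $\|\phi\|_{\Phi'}\le u$. Let $M\in\Ical_0$ be a $J$-monomial with $\gamma(M)=\Gamma$. By \eqref{e:dual}, $|G_M|_J\ge c\Gamma$.

If $[M]>d_+$, then $|\loc_YG_M|_J=0$, by \eqref{e:dual} and the previous paragraph. Lemma~\ref{lem:polar} and \eqref{e:K1} give
\[
c\Gamma\le|G_M-\loc_YG_M|_J\le C\|G_M-\loc_YG_M\|_u\le CK_1 .
\]

If $[M]\le d_+$, then $M$ has exactly $p_\Ncal=n_b$ boson factors, and $u>0$. Let $\xi\in\C^{p_\Ncal}$ be the vector of boson factors of $G_M$. By Lemma~\ref{lem:polar} and continuity, there is a $\phi$ with $\|\phi\|_{\Phi'}\le u$ such that $\|G_M\|_{T_\phi'}\ge c\Gamma$ and $a=|\xi(\phi)|_2>0$. Note that $a\le C$. Fix a smooth function $\vartheta$ which equals $0$ near $0$ and $1$ near $1$, and let
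\[
F=\vartheta(|\xi|_2^2/a^2)\,G_M .
\]
Then $\loc_YF=0$, and $F=G_M$ near $\phi$. The boson part of $F$ is $a^{p_\Ncal}\Theta(\xi/a)$ for a fixed smooth function $\Theta$. On $|\xi|_2\le a$, its $\xi$-derivatives of order $l\le p_\Ncal$ are bounded by $Ca^{p_\Ncal-l}\le C$. Since $\|\mu_\alpha\|_1\le C$, the chain rule gives $\sup_t\|F\|_{T_{t\phi}}\le C$. Now \eqref{e:K1} yields $c\Gamma\le CK_1$.

\smallskip\noindent
(ii) \emph{Proof that $|U_M|_J\le CK_1$ for each $J$-monomial $M\in\Mcal_+\setminus\Scal$.}
We return to the original value of $u$. Fix a smooth, compactly supported map $\C\to\C$ which is the identity near $0$, and let $\tilde G_{M'}$ be the result of applying it to each boson factor of $G_{M'}$. This does not change the pairings at $\phi=0$, and the chain rule gives $\sup_\phi\|\tilde G_{M'}\|_{T_\phi}\le C$. Let
\[
F=\sum_{M'}B_{M,M'}\tilde G_{M'},
\]
with the sum over the $J$-monomials in $\Mcal_+$. For each such $M'$ we have $\pair{F,f_{M'}}_0=B_{M,M'}$. Hence $\nu_{M'}(F)=\delta_{M,M'}$, and $|\loc_YF|_J=|U_M|_J$.

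Next, $\Scal$ consists of $J$-monomials. This is clear in the far regime. In the near regime, $M$ is rough, so $q<s$ and we are in case (a). Thus $F\in\Jcal$, because $U_M\in\Jcal$. By Proposition~\ref{prop:J}, \eqref{e:K1} and (i),
\begin{equation}
\label{e:locF}
\|\loc_YF\|_u\le\|F\|_u+\|F-\loc_YF\|_u\le C\Gamma+CK_1\le CK_1 .
\end{equation}
Lemma~\ref{lem:polar} now proves (ii).

\smallskip\noindent
(iii) \emph{Proof that $\Omega\le CK_1$.}
Given a $J$-monomial $M\in\Mcal_+\setminus\Scal$, it suffices by (ii) to find a $J$-monomial $M_0\in\Mcal_+\setminus\Scal$ with $|U_{M_0}|_J\ge c\,\omega(M)$.

Suppose first that $M$ is not rough, so that the regime is far. The points within distance $s$ of $Y$ lie in a cube $Q_1$ of side $\rho_1\le CR'$.

If $\rho_1\le\ell/2$, we take $M_0=M$ and fix $y_0\in Y$. We extend each function $(R')^{-|\alpha_k|}\binom{x-y_0}{\alpha_k}$ from the projection of $Q_1$, using Lemma~\ref{lem:ext} in the coordinates $J$ with $r=R'/2$. The extensions $g_k$ obey $|g_k|_{R'}\le C$, so $g=v^M\h^M\bigotimes_kg_k$ obeys $\|g\|_{\Phi''}\le C$. The computation of $B_{M,M}$ in Lemma~\ref{lem:B} gives $\pair{U_M,g}_0=v^Mw^{|M|}/N_M$, as required.

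If $\rho_1>\ell/2$, then $w\le\ell/R'\le C$. We obtain $M_0$ from $M$ by removing all derivatives, and all fermion factors after the first. Since $v_i\le1$ for fermions, a constant test function gives $|U_{M_0}|_J\ge cv^{M_0}\ge cv^M\ge c\,\omega(M)$.

Finally, suppose that $M$ has a factor $\nabla^\alpha\varphi_i$ with $|\alpha|>q$. Then we are in case (a), $Y$ is a polymer, and $R>2s$. Choose a coordinate direction $e$ with $\|\nabla^{-e}\one_Y\|_1\ge|\partial Y|/d$, and let $k=|M|$. We take $M_0=P\,(\nabla^e)^k\varphi_i$, where $P$ is the product of the other boson factors of $M$, with their derivatives removed. Then $M_0$ is rough, $M_0\in\Mcal_+$, and $\omega(M_0)\ge\omega(M)$.

Let $\tau$ be translation by $e$. By \eqref{e:Phat},
\[
\hat P_{M_0}=P\,\nabla^e\Dcal\varphi_i,\qquad\Dcal=(\tau-1)^{k-1}\sum_{l=0}^ka_l\tau^{-l},\qquad\sum_la_l=1 .
\]
Thus $\Dcal$ is a nonzero Laurent polynomial in $\tau$, with exponents in $[-s,s]$. On a line parallel to $e$, the points in the support of $\nabla^{-e}\one_Y$ are at least $R>2s$ apart. Their contributions to $\Dcal^{\rm t}\nabla^{-e}\one_Y$ therefore have disjoint supports, where $\Dcal^{\rm t}$ is the transpose, and so $\|\Dcal^{\rm t}\nabla^{-e}\one_Y\|_1\ge c|\partial Y|$. By a suitable choice of phases, there is a function $f$ with $|f(x)|=(2R')^{-q}$ for all $x$ and
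\[
\sum_{y\in Y}\nabla^e\Dcal f(y)\ge c(R')^{-q}|\partial Y| .
\]
It obeys $|f|_{R'}\le1$. We pair $U_{M_0}$ with $v^{M_0}\h^{M_0}\,1\otimes\cdots\otimes1\otimes f$, where $f$ is assigned to the component $i$. In \eqref{e:perm}, only the permutations which match $f$ with the differentiated factor contribute, and they contribute equally. Hence
\[
|U_{M_0}|_J\ge c\,v^{M_0}\rho^k(R')^{-q}\,|\partial Y|/|Y| .
\]
A coordinate line which meets $Y$ contains an edge of $\partial Y$ and at most $\diam Y+1\le CR'$ points of $Y$. Thus $|\partial Y|/|Y|\ge c\eta$, and the right-hand side is at least $c\,\omega(M_0)$.
\end{proof}

\begin{rk}
\label{rk:bigY}
Steps (i)--(ii) use no assumption on $Y$. If $X$ contains a cube of side $\kappa\rho$, then $\loc_YF=U_M$ in \eqref{e:locF}. With \eqref{e:split}, and for $\rho,u$ as in Theorem~\ref{thm:lower}, it follows that for \emph{every} nonempty $Y\subset X$,
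\[
K\asymp\Gamma+\max_{M\in\Mcal_+\setminus\Scal}\|U_M\|_u .
\]
We have not evaluated this maximum when $\diam Y\gg R'$. It can then be smaller than $\Omega$, because total derivatives sum to boundary terms.
\end{rk}

\section{Lattice polynomials and test functions}
\label{sec:poly}

\subsection{Extension and Taylor decomposition}
\label{sec:ext}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
We may take $Q'=\{0,\dots,\rho'-1\}^d$. Fix a smooth function $\chi_0$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and let
\[
\chi(x)=\prod_{j=1}^d\chi_0\Big(\frac{-x_j}r\Big)\chi_0\Big(\frac{x_j-\rho'+1}r\Big),
\qquad Ef(x)=\sum_{k\in\Z^d}(\chi f)(x+\ell k).
\]
Then $\chi=1$ on $Q'$, $\chi=0$ at distance $r$ or more from $Q'$, and $|\nabla^\beta\chi|\le Cr^{-|\beta|}$ for $|\beta|\le q$. The other translates $Q'+\ell k$ are at distance at least $\ell-\rho'+1>r$ from $Q'$, so $Ef=f$ on $Q'$. By the product rule,
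\[
\nabla^\beta(\chi f)(x)=\sum_{\alpha\le\beta}\binom\beta\alpha\nabla^\alpha\chi(x)\,\nabla^{\beta-\alpha}f(x+\alpha).
\]
For $|\beta|\le q$, this vanishes unless $x$ is within distance $r+q$ of $Q'$. Since $r,\rho'\le\ell$, only a bounded number of translates contribute to $\nabla^\beta Ef$ at any point, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Since $\rho\le R'/2\le\ell/2$, the map $E=E_{Q,\rho}$ is defined. We regard $f$ as a periodic function on $\Z^d$, and set
\[
\pi_\alpha f=\rho^{|\alpha|}\nabla^\alpha f(0)\,Eb_\alpha\quad(|\alpha|<q),
\qquad\pi_*f=E\tilde f,
\qquad\tilde f=f-\sum_{|\alpha|<q}\rho^{|\alpha|}\nabla^\alpha f(0)\,b_\alpha .
\]
These sum to $Ef$, which equals $f$ on $Q$. For $|\alpha|<q$, the bound follows from $|Eb_\alpha|_\rho\le C$ and $\rho^{|\alpha|}|\nabla^\alpha f(0)|\le w^{|\alpha|}|f|_{R'}$.

By \eqref{e:b}, $\nabla^\beta\tilde f(0)=0$ for $|\beta|<q$, and $\nabla^\beta\tilde f=\nabla^\beta f$ for $|\beta|=q$. Summing increments along a shortest path from $0$ to $x$, we obtain by downward induction on $|\beta|$ that
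\[
|\nabla^\beta\tilde f(x)|\le|x|_1^{\,q-|\beta|}(R')^{-q}|f|_{R'}\qquad(|\beta|\le q).
\]
Lemma~\ref{lem:ext} involves only points with $|x|_1\le C\rho$, so $|\pi_*f|_\rho\le Cw^q|f|_{R'}$.
\end{proof}

\subsection{Dual functionals}
\label{sec:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
All multi-indices in this proof are supported in $J$. Let $m\ge1$ bound the orders of those occurring in $\Fcal$. For large $\rho$, the projection of $X$ contains a cube $Q_0$ with side between $\kappa\rho/3$ and $\rho/2$. This cube contains a grid with $m+1$ points in each direction and spacing at least $c\rho$.

In the variable $x/\rho$, the nodes of the grid lie in the unit cube and are $c$-separated, so their Lagrange polynomials have bounded coefficients. The coefficients remain bounded in the basis $(b_\alpha)_{\alpha\in\{0,\dots,m\}^J}$, since the change of basis is triangular, with bounded entries and diagonal entries $1/\alpha!$. Let $\mu_\alpha(x)$ be the coefficient of $b_\alpha$ in the Lagrange polynomial of the node $x$. Interpolation of $b_\beta$ gives
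\[
\sum_x\mu_\alpha(x)b_\beta(x)=\delta_{\alpha,\beta},\qquad\|\mu_\alpha\|_1\le C .
\]
We choose a point of $X$ above each node, and so regard $\mu_\alpha$ as a function on $X$. This defines $G_M$, and \eqref{e:perm} gives $\pair{G_M,f_{M'}}_0=\delta_{M,M'}$. The bound on $\|G_M\|_{T_\phi}$ follows from the product property.

To define $\hat f_M$, we replace each $b_\alpha$ in $f_M$ by $\hat b_\alpha=E_{Q_0,r}b_\alpha$, with the extension taken in the coordinates $J$. Any $r\le\ell/2$ is admissible, and the pairings with the $G_{M'}$ are unchanged. If $w\le1$ and $|\alpha|\le q$, we take $r=R'/2$, and \eqref{e:b} gives $|\hat b_\alpha|_{R'}\le Cw^{-|\alpha|}$. Otherwise we take $r=\rho/2$, and then $|\hat b_\alpha|_{R'}\le(w\wedge1)^{-q}|\hat b_\alpha|_\rho\le C(w\wedge1)^{-q}$. In either case,
\[
|\hat b_\alpha|_{R'}\le C(w\wedge1)^{-(|\alpha|\wedge q)} .
\]
Therefore $\|\hat f_M\|_{\Phi''}=N_M\prod_kv_{i_k}^{-1}|\hat b_{\alpha_k}|_{R'}\le C/\gamma(M)$.
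\end{proof}

\subsection{Polarisation}
\label{sec:polar}

\begin{proof}[Proof of Lemma~\ref{lem:polar}]
It suffices to consider $g=g_1\otimes\cdots\otimes g_p$, with $p\le n+1$ and $\|g_k\|_{\Phi''}\le1$ for each $k$. If $u\le1$, or if there is no boson factor, then $\|g\|_{\Phi'}\le2^p$, and so $|\pair{H,g}_0|\le2^p\|H\|_{T_0'}$.

Otherwise, we order the factors so that the boson factors are $g_1,\dots,g_m$. The product $g'$ of the others obeys $\|g'\|_{\Phi'}\le1$. Among bosonic test functions of one argument, the boson fields are the fixed points of a conjugate-linear isometry, namely complex conjugation combined with the exchange of conjugate components. Each $g_k$ with $k\le m$ therefore has the form $\phi_k+\sqrt{-1}\,\phi_k'$, where $\phi_k,\phi_k'$ are boson fields of $\Phi''$ norm at most $1$. By multilinearity, we may assume that $g_1,\dots,g_m$ are themselves such fields.

Then $\|g_k\|_{\Phi'}\le1+u\le2u$. Hence the function
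\[
P(t_1,\dots,t_m)=\pair{H,g'}_{t_1g_1+\cdots+t_mg_m}
\]
is a polynomial of degree at most $n+1$ which is bounded by $\|H\|_u$ on the cube $|t_k|\le1/(2m)$. Its coefficients are thus at most $C\|H\|_u$ in absolute value. As in \eqref{e:chain}, the coefficient of $t_1\cdots t_m$ is $\frac{p!}{(p-m)!}\pair{H,g}_0$, and the lemma follows.
\end{proof}

\end{document}
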